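\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title[Common divisors of many binomial coefficients]{Common divisors of many binomial coefficients, and Wasserman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Szekeres showed that two entries greater than one in the same row of Pascal's triangle always have a common divisor. We prove that the same holds for any number $m$ of entries, once a strip of width depending only on $m$ is removed from each edge of the triangle. More precisely, if $I$ is large in terms of $m$, and $N$ is large in terms of $I$, then any $m$ binomial coefficients $\binom{N}{j}$ with $I\le j\le N-I$ have a common divisor of size at least $N^{c_mI}$, where $c_m>0$. We apply this to Wasserman's conjecture that any $k$ proper $k$-nomial coefficients of the same weight $N$ have a common divisor. For large $N$, we prove the conjecture whenever all parts are at least $k$, and we prove it for $k=3$ unless one of the three coefficients is $N(N-1)$.
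\end{abstract}

\maketitle

\section{Introduction}

In 1978, Erd\H{o}s and Szekeres \cite{es} observed that $\binom Ni$ and $\binom Nj$ are never coprime when $0<i,j<N$. This does not extend to three binomial coefficients, as one sees from
$$\binom61=6,\qquad \binom62=15,\qquad \binom63=20.$$
In 1997 Wasserman proposed an extension in which the number of parts grows along with the number of coefficients; see \cite[p.~131]{guy} and \cite{bergman}. For a vector $a=(a_1,\dots,a_k)$ of positive integers with sum $N$, we call
$$\ch(a):=\frac{N!}{a_1!\cdots a_k!}$$
a \emph{proper $k$-nomial coefficient}, with \emph{weight} $N$ and \emph{parts} $a_1,\dots,a_k$.

\begin{conjecture}[Wasserman's conjecture]\label{wass}
For every $k\ge2$, any $k$ proper $k$-nomial coefficients of the same weight have a common divisor greater than one.
\end{conjecture}

The strongest earlier results known to us are those of Bergman \cite{bergman}. For two binomial coefficients he proved that\footnote{See Section \ref{notation-sec} for the asymptotic notation.}
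\begin{equation}\label{berg}
\gcd\left(\binom Ni,\binom Nj\right)\gg N^{1/2}\qquad(2\le i\le j\le N/2),
\end{equation}
confirming a suspicion of Erd\H{o}s and Szekeres, and he asked whether better bounds hold for larger $i$. In the case $k=3$ of Conjecture \ref{wass}, he excluded counterexamples with $N<785$, as well as counterexamples in which the largest part that occurs is $N-i$ with $3\le i\le 10$. These arguments use the primes dividing $N(N-1)(N-2)$, and he raised the problem of exploiting the primes dividing $N-3,N-4,\dots$ as well. For general $k$, the theorem of Erd\H{o}s and Szekeres gives a common divisor for two $k$-nomial coefficients.

Our main result says that the failure of the Erd\H{o}s--Szekeres theorem for three or more binomial coefficients is confined to a bounded distance from the edges of Pascal's triangle.

\begin{theorem}[Common divisors of many binomial coefficients]\label{main}
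There is an absolute constant $C>0$ with the following property. Let $m\ge1$, put
$$c_m:=\exp(-Cm^2\log^2(2m)),$$
and let $I\ge 1/c_m$ be an integer. If $N$ is sufficiently large depending on $m$ and $I$, then
$$\gcd\left(\binom N{j_1},\dots,\binom N{j_m}\right)\ge N^{c_mI}$$
for all integers $j_1,\dots,j_m\in[I,N-I]$.

In particular, there is an integer $I(m)$ such that, for every $N$, any $m$ binomial coefficients $\binom Nj$ with $I(m)\le j\le N-I(m)$ have a common divisor that is at least $N$.
\end{theorem}

The second assertion follows from the first with $I=\lceil1/c_m\rceil$. Indeed, its hypothesis forces $N\ge 2I(m)$, so it suffices to take $I(m)$ larger than both $I$ and the threshold for $N$.

\begin{remark}
The exponent cannot exceed $I$, since one may take $j_1=I$. Thus its linear growth in $I$ is best possible. The case $m=2$ improves on \eqref{berg} for all sufficiently large $i$.
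\end{remark}

\begin{remark}
The width $I(m)$ must tend to infinity with $m$. Given $I$, choose $N\ge3I$ so that $(N-I,N]$ contains no prime power. For a prime $p\le N$, the largest power of $p$ not exceeding $N$ has a multiple $j\in[I,N-I]$, and $p\nmid\binom Nj$ by Lucas' theorem. Hence the coefficients $\binom Nj$ with $I\le j\le N-I$ have greatest common divisor one.
\end{remark}

\subsection{Consequences for multinomial coefficients}

A multinomial coefficient is divisible by each binomial coefficient obtained by collecting its parts into two groups. Theorem \ref{main} therefore proves Conjecture \ref{wass}, for each $k$, except for families in which some part is $N-O_k(1)$. Such a family can be analysed further, and we obtain the following results in Section \ref{multi-sec}.

\begin{theorem}[General $k$]\label{main-k}
Let $k\ge2$.
\begin{itemize}
\item[(i)] Any $k$ proper $k$-nomial coefficients of weight $N$, all of whose parts are at least $k$, have greatest common divisor $\gg_k N^{1/2}$.
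\item[(ii)] If $k\ge3$, then any $\lfloor k/2\rfloor+1$ proper $k$-nomial coefficients of weight $N$ have greatest common divisor $\gg_kN^{1/4}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Trinomial coefficients]\label{main-3}
Let $N$ be sufficiently large. Then any three proper trinomial coefficients of weight $N$, none of which is $\ch(N-2,1,1)$, have a common divisor greater than one.
\end{theorem}

The case $k=2$ of Theorem \ref{main-k}(i) is \eqref{berg}.

\begin{remark}
We do not settle Conjecture \ref{wass} in full. For fixed $k$ and large $N$, the families left untreated are those that contain both a part $N-O_k(1)$ and a part smaller than $k$. For $k=3$, they are the families containing $N(N-1)$. We have also not computed the thresholds for $N$.
\end{remark}

\subsection{Strategy of proof}

For $u\in\Z_{\ge0}^k$ write $|u|:=u_1+\dots+u_k$. If $a$ has weight $N>|u|$, we define
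$$g(a,u):=\gcd(a_1-u_1,\dots,a_k-u_k),$$
which is a positive divisor of $N-|u|$. We derive Theorem \ref{main} from two propositions about these quantities. The first shows that if some multinomial coefficients have a small greatest common divisor, then the $g(a,u)$ must account for nearly all of each of the numbers $N,N-1,N-2,\dots$.

\begin{proposition}[Covering estimate]\label{cover}
Let $1\le L\le N$. Let $a^{(1)},\dots,a^{(m)}$ be vectors of $k$ positive integers with sum $N$, and let $G$ be the greatest common divisor of $\ch(a^{(1)}),\dots,\ch(a^{(m)})$. Then there are $\gamma_0,\dots,\gamma_{L-1}\ge0$ with $\sum_\ell\gamma_\ell\le\log G$ such that
\begin{equation}\label{cover-eq}
\log N\le\gamma_\ell+\sum_{t=1}^m\sum_{|u|=\ell}\log g(a^{(t)},u)+O_L(1)
\end{equation}
for all $0\le\ell<L$.
\end{proposition}

The second limits what a single binomial coefficient can contribute. Given integers $1\le K<L$, we write
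\begin{equation}\label{u-def}
U:=\{u\in\Z_{\ge0}^2:K\le|u|<L\},\qquad\lambda:=\log(L/K).
\end{equation}

\begin{proposition}[Divisor estimate]\label{divisor}
There is an absolute constant $C_0$ with the following property. Let $U,\lambda$ be as in \eqref{u-def}, with $\lambda\ge1$. Let $a=(x,y)$ with integers $x,y\ge L$, and put $N:=x+y$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] We have
$$\sum_{u\in U}\frac{\log g(a,u)}{|u|}\le C_0\sqrt\lambda\,\log N+O_L(1).$$
\item[(b)] There is a prime $r$ such that $g(a,u)\ll_L1$ for all $u\in U$ with $r\nmid N-|u|$.
\end{itemize}
\end{proposition}

Alternative (b) cannot be omitted. For $a=(N/2,N/2)$ one has $g(a,(v,v))=(N-2v)/2$, so the sum in (a) is about $\frac\lambda2\log N$.

\begin{proof}[Deduction of Theorem \ref{main}]
Put $\lambda_0:=\frac C2m^2\log^2(2m)$, so that $c_m=e^{-2\lambda_0}$, and take
$$L:=I,\qquad K:=\lfloor Ie^{-\lambda_0}\rfloor.$$
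If $C$ is large, then $K\ge2^m$, $K\ge c_mI$ and $\lambda\ge\lambda_0\ge1$.

Apply Proposition \ref{divisor} to each $a^{(t)}:=(j_t,N-j_t)$. For each $t$ for which (b) holds, choose a corresponding prime $r$, and let $R$ be the set of chosen primes. Let $\mathcal L$ be the set of $\ell\in[K,L)$ such that $N-\ell$ has no prime factor in $R$. Since $|R|\le m$, Mertens' theorem gives
$$\delta:=\prod_{r\in R}\left(1-\frac1r\right)\gg\frac1{\log(2m)}.$$
The sum of $1/\ell$ over the integers of $[K,L)$ in a residue class modulo $d$ is $\lambda/d+O(1/K)$. By inclusion--exclusion,
$$\sum_{\ell\in\mathcal L}\frac1\ell=\delta\lambda+O(2^m/K)=\delta\lambda+O(1).$$

We now divide \eqref{cover-eq} by $\ell$ and sum over $\ell\in\mathcal L$. An index $t$ obeying (b) contributes $O_L(1)$, and the other indices are controlled by (a). Thus
$$(\delta\lambda-O(1))\log N\le\frac{\log G}K+mC_0\sqrt\lambda\,\log N+O_{m,I}(1).$$
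As $\delta\sqrt\lambda\gg\sqrt C\,m$, a sufficiently large choice of $C$ gives
$$\frac{\log G}{K}\ge2\log N-O_{m,I}(1).$$
Hence $G\ge N^K\ge N^{c_mI}$ for large $N$.
\end{proof}

\subsection{Proof methods}

Proposition \ref{cover} is a quantitative form of Kummer's description of $v_p(\ch(a))$ in terms of carries, and is proved in Section \ref{carry-sec}.

For Proposition \ref{divisor} we use the fact that if an integer polynomial $F$ vanishes to order $n$ at $u$, then $g(a,u)^n$ divides $F(a)$. Bergman's argument for $k=3$ can be read as the case $F=X_1X_2X_3$ of this principle. We recall that products of linear forms have been used in a similar way in recent informal work on the question of Erd\H{o}s and Szekeres about the largest common prime factor of two binomial coefficients. The general link between greatest common divisors and orders of vanishing is familiar in Diophantine geometry; see Silverman \cite{silverman}, and Garc\'ia-Fritz and Pasten \cite{gfp} for bounds obtained by counting dimensions.

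To deal with arbitrarily many coefficients, we must show that each one accounts for an arbitrarily small proportion of the total. This is the purpose of the weight $1/|u|$. The numbers $N-\ell$ have total weight about $\lambda$. On the other hand, a polynomial with vanishing orders proportional to $1/|u|$ need only have degree proportional to $(\sum_{u\in U}|u|^{-2})^{1/2}\ll\sqrt\lambda$.

The main difficulty is that this polynomial may vanish at $a$, and we have no description of its factors. We therefore prove in Section \ref{mult-sec} an estimate for the multiplicities along $U$ of an \emph{arbitrary} irreducible curve other than a line. It combines B\'ezout's theorem with a lattice point bound of the type introduced by Jarn\'ik \cite{jarnik}. In Section \ref{divisor-sec} this estimate is used to construct a second auxiliary polynomial on each such curve. Lines are true exceptions, and they lead to alternative (b).

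\subsection{Notation}\label{notation-sec}

The statements $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $|X|$ is at most a constant multiple of $Y$. The constant is absolute unless its dependence is shown by subscripts. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\Lambda$ is the von Mangoldt function. We write $\ord_uf$ for the order of vanishing of a polynomial $f$ at a point $u$.

\section{Carries}\label{carry-sec}

\begin{proof}[Proof of Proposition \ref{cover}]
By Legendre's formula, a vector $a$ of weight $N$ satisfies
$$v_p(\ch(a))=\sum_{q=p,p^2,\dots}\kappa(a,q),\qquad
\kappa(a,q):=\left\lfloor\frac Nq\right\rfloor-\sum_{i=1}^k\left\lfloor\frac{a_i}q\right\rfloor.$$
Each $\kappa(a,q)$ is a non-negative integer. It vanishes exactly when the least non-negative residues of $a_1,\dots,a_k$ modulo $q$ add up to that of $N$.

Call a prime power $q$ \emph{common} if $\kappa(a^{(t)},q)\ge1$ for every $t$. Then $v_p(G)$ is at least the number of common powers of $p$, and so
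$$\sum_{q\text{ common}}\Lambda(q)\le\log G.$$
Let $\gamma_\ell$ be the sum of $\Lambda(q)$ over the common $q\ge L$ dividing $N-\ell$. A number $q\ge L$ divides at most one of $N,\dots,N-L+1$, so $\sum_\ell\gamma_\ell\le\log G$.

Suppose that a prime power $q\ge L$ divides $N-\ell$ and is not common. Then for some $t$ the vector $u$ of least non-negative residues of $a^{(t)}$ modulo $q$ has $|u|=\ell$, and $q\mid g(a^{(t)},u)$. Consequently
$$\log(N-\ell)=\sum_{q\mid N-\ell}\Lambda(q)\le\sum_{q<L}\Lambda(q)+\gamma_\ell+\sum_{t=1}^m\sum_{|u|=\ell}\log g(a^{(t)},u).$$
Since $N-\ell\ge N/L$, this gives \eqref{cover-eq}.
\end{proof}

We will also need the fact that the numbers $g(a,u)$ are nearly pairwise coprime.

\begin{lemma}[Multiplying divisors]\label{coprime}
Let $a\in\Z^k$ have weight $N\ge L$. For each $u\in\Z_{\ge0}^k$ with $|u|<L$, let $n_u$ be an integer in $[0,n]$. If a non-zero integer $A$ is divisible by each $g(a,u)^{n_u}$, then
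$$\sum_un_u\log g(a,u)\le\log|A|+O_{k,L,n}(1).$$
This applies in particular to $A=F(a)$, if $F(a)\ne0$ and $F\in\Z[X_1,\dots,X_k]$ satisfies $\ord_uF\ge n_u$ for all $u$.
\end{lemma}

\begin{proof}
For $u\ne u'$, a common divisor of $g(a,u)$ and $g(a,u')$ divides every coordinate of $u-u'$, and so is at most $L$. A product of positive integers divides their least common multiple times the product of their pairwise greatest common divisors. This gives the first claim. For the second, the Taylor expansion of $F$ at $u$ has integer coefficients and no terms of degree less than $n_u$, so $g(a,u)^{n_u}\mid F(a)$.
\end{proof}

\section{Multiplicity estimates}\label{mult-sec}

In this section $f\in\Z[X,Y]$ is irreducible over $\Q$ and has degree $d\ge2$. In particular, $f$ does not vanish identically on any line defined over $\Q$, so it has at most $d$ zeros on such a line. We will use repeatedly that polynomials which are coprime over $\Q$ remain coprime over $\mathbb C$, so that B\'ezout's theorem applies to them.

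We begin with a count of lattice points. What matters is that the bound improves on the trivial bound $O(dB)$ by a power of $B/d$.

\begin{lemma}[Lattice points]\label{lattice}
If $B\ge d$, then $f$ has $O(d^{4/3}B^{2/3})$ zeros in $\Z^2\cap[0,B]^2$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of these zeros; we may assume that $Z\ge1$. Then the partial derivative $f_Y$ is not the zero polynomial, as otherwise $f$ would vanish on a vertical line through an integer point. Thus $f$ and $f_Y$ have at most $d^2$ common zeros.

Let $v\in\Z^2$ be non-zero. If $f(\cdot+v)$ were a multiple of $f$, then $f$ would vanish at $z,z+v,z+2v,\dots$ for any integer zero $z$, which is impossible. So these two polynomials are coprime, and at most $d^2$ ordered pairs of zeros of $f$ have difference $v$.

Put $h:=\lceil(B/d)^{1/3}\rceil$, and cover $[0,B]^2$ by a grid of closed squares of side $h$ with corners in $h\Z^2$. Let $S$ be the number of squares containing a real zero of $f$. There are $O(B/h)$ grid lines, so $O(dB/h)$ squares have a zero on their boundary. In any other square counted by $S$, consider a zero with largest first coordinate. It is an interior point, and the implicit function theorem shows that $f_Y$ vanishes there. Hence
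$$S\ll dB/h+d^2\ll dB/h.$$

Assign each of the $Z$ zeros to a square containing it. By Cauchy--Schwarz, at least $Z^2/S$ ordered pairs of zeros are assigned to the same square. Sorting these pairs by their difference gives
$$Z^2/S\le Z+(2h+1)^2d^2.$$
Therefore
$$Z\ll S+hd\sqrt S\ll dB/h+d^{3/2}(Bh)^{1/2}\ll d^{4/3}B^{2/3}.\qedhere$$
\end{proof}

Now let $U,\lambda$ be as in \eqref{u-def}, with $\lambda\ge1$. There are $\ell+1$ points $u$ with $|u|=\ell$, so
\begin{equation}\label{square-sum}
\sum_{u\in U}\frac1{|u|^2}\le\sum_{K\le\ell<L}\frac2\ell\le2(\lambda+1)\le4\lambda.
\end{equation}

\begin{proposition}[Weighted multiplicities]\label{mult}
There is an absolute constant $C_1$ such that
$$\sum_{u\in U}\frac{\ord_uf}{|u|}\le C_1d\sqrt\lambda.$$
\end{proposition}

\begin{proof}
Write $\mu_u:=\ord_uf$, and let $U'$ be the set of $u\in U$ with $\mu_u\ge1$. We split $\mu_u=1+(\mu_u-1)$ for $u\in U'$.

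For the first term, we count all points with $|u|\le d$, and apply Lemma \ref{lattice} to each range $2^nd<|u|\le2^{n+1}d$. This gives
$$\sum_{u\in U'}\frac1{|u|}\ll d+\sum_{n\ge0}\frac{d^{4/3}(2^{n+1}d)^{2/3}}{2^nd}\ll d.$$

For the second term, choose a first partial derivative of $f$ that is not identically zero. It is coprime to $f$ and vanishes to order at least $\mu_u-1$ at $u$. The intersection multiplicity of two plane curves at a point is at least the product of their multiplicities there, so B\'ezout's theorem gives
$$\sum_{u\in U'}\mu_u(\mu_u-1)\le d(d-1);$$
see \cite[Chapters 3 and 5]{fulton}. By Cauchy--Schwarz and \eqref{square-sum},
$$\sum_{u\in U'}\frac{\mu_u-1}{|u|}\le\Big(\sum_{u\in U'}(\mu_u-1)^2\Big)^{1/2}(4\lambda)^{1/2}\le2d\sqrt\lambda.$$
Adding the two bounds completes the proof.
\end{proof}

\section{The divisor bound}\label{divisor-sec}

We now prove Proposition \ref{divisor}. All the polynomials constructed in this section depend only on $K$ and $L$, and not on $a=(x,y)$.

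For $u\in U$ put $n_u:=\lceil L/|u|\rceil\le2L/|u|$. By \eqref{square-sum}, requiring a polynomial to vanish to order at least $n_u$ at every $u\in U$ imposes at most
$$\sum_{u\in U}\frac{n_u(n_u+1)}2\le\sum_{u\in U}n_u^2\le16L^2\lambda$$
linear conditions over $\Q$. The polynomials of degree at most $D:=\lceil6L\sqrt\lambda\rceil$ form a space of dimension greater than $18L^2\lambda$. We may therefore fix a non-zero $F\in\Z[X,Y]$ of degree at most $D$ with $\ord_uF\ge n_u$ for all $u\in U$. There are three cases.

\subsection*{Case $F(a)\ne0$}
We have $|F(a)|\ll_LN^D$, so Lemma \ref{coprime} gives
$$L\sum_{u\in U}\frac{\log g(a,u)}{|u|}\le D\log N+O_L(1).$$
As $D\le7L\sqrt\lambda$, alternative (a) holds provided that $C_0\ge7$.

\subsection*{Case of a linear factor}
Suppose that $f(a)=0$ for a factor $f\in\Z[X,Y]$ of $F$ of degree one. For any $u\in U$, the number $g(a,u)$ divides $f(a)-f(u)=-f(u)$. Hence $g(a,u)\ll_L1$ unless $f(u)=0$. If $f$ has no zero in $U$, then (b) holds with any prime $r$.

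Otherwise, for each zero $u\in U$ of $f$, the vector $a-u$ is parallel to the line $f=0$. Both of its coordinates are positive, because $x,y\ge L>|u|$. The line therefore has a primitive integer direction $(\alpha,\beta)$ with $\alpha,\beta\ge1$, and $a-u$ is an integer multiple of $(\alpha,\beta)$. It follows that $\alpha+\beta$ divides $N-|u|$ for every such $u$. Since $\alpha+\beta\ge2$, alternative (b) holds with any prime $r$ dividing $\alpha+\beta$.

\subsection*{Case of a non-linear factor}
Finally, suppose that $f(a)=0$ for an irreducible factor $f\in\Z[X,Y]$ of $F$ of degree $d\ge2$. There are $O_L(1)$ choices for $f$. We construct a new auxiliary polynomial, working modulo $f$.

Let $\mathfrak m_u\subset\Q[X,Y]$ be the ideal of polynomials vanishing at $u$, and let $\mu_u:=\ord_uf$. We claim that for every $n\ge1$,
\begin{equation}\label{local}
\dim_\Q\Q[X,Y]/\big((f)+\mathfrak m_u^n\big)\le n\mu_u.
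\end{equation}
If $n\le\mu_u$, this holds because $\Q[X,Y]/\mathfrak m_u^n$ has dimension $n(n+1)/2$. If $n>\mu_u$, multiplication by $f$ embeds $\Q[X,Y]/\mathfrak m_u^{n-\mu_u}$ into $\Q[X,Y]/\mathfrak m_u^n$. The dimension in \eqref{local} is then $\binom{n+1}2-\binom{n-\mu_u+1}2\le n\mu_u$.

Put
$$n'_u:=\lceil dL/|u|\rceil\le 2dL/|u|,\qquad D':=d+\lceil2C_1dL\sqrt\lambda\rceil.$$
The polynomials of degree at most $D'$ span a subspace of $\Q[X,Y]/(f)$ of dimension
$$\binom{D'+2}2-\binom{D'-d+2}2>d(D'-d)\ge2C_1d^2L\sqrt\lambda.$$
By Proposition \ref{mult}, the right-hand side is at least $\sum_{u\in U}n'_u\mu_u$. In view of \eqref{local}, there is a polynomial $H$ of degree at most $D'$, not divisible by $f$, that lies in $(f)+\mathfrak m_u^{n'_u}$ for every $u\in U$. After multiplying $H$ by a positive integer, we can write
$$H=A_uf+B_u,\qquad A_u,B_u\in\Z[X,Y],\qquad\ord_uB_u\ge n'_u$$
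for every $u\in U$. Since $f(a)=0$, the integer $H(a)=B_u(a)$ is divisible by $g(a,u)^{n'_u}$.

If $H(a)\ne0$, then Lemma \ref{coprime} gives
$$dL\sum_{u\in U}\frac{\log g(a,u)}{|u|}\le D'\log N+O_L(1).$$
As $D'\ll dL\sqrt\lambda$, this is alternative (a) for a suitable absolute constant $C_0$.

If $H(a)=0$, then $a$ is one of the finitely many common zeros of the coprime polynomials $f$ and $H$. Thus $N\ll_L1$, and (a) holds trivially. This proves Proposition \ref{divisor}, and with it Theorem \ref{main}.

\section{Multinomial coefficients}\label{multi-sec}

It remains to prove Theorems \ref{main-k} and \ref{main-3}. Let $a^{(1)},\dots,a^{(m)}$, with $m\le k$, be vectors of $k$ positive integers with sum $N$. Let $G$ be the greatest common divisor of their multinomial coefficients, and put $I:=I(m)$. We may assume that $N$ is large in terms of $k$, and in particular that $N\ge3I$.

Suppose first that all parts of all the vectors are at most $N-I$. Then each vector has a set of parts whose sum $j$ lies in $[I,N-I]$. Indeed, if some part is at least $I$ we take that part, and otherwise we add parts until the sum first reaches $I$. The multinomial coefficient is divisible by $\binom Nj$, so $G\ge N$ by Theorem \ref{main}. This is stronger than any of the claims to be proved.

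After reordering, we may therefore assume for the rest of the section that
\begin{equation}\label{corner}
a^{(m)}_k=N-i,\qquad i=a^{(m)}_1+\dots+a^{(m)}_{k-1}<I.
\end{equation}
We write $P_t$ for the product of the parts of $a^{(t)}$, so that $P_t\le(N/k)^k$.

\begin{lemma}[Families with a very large part]\label{large-part}
Let $s\ge1$ and $1\le L\le\min(i,ks)$ be integers. If all parts of $a^{(1)},\dots,a^{(m-1)}$ are at least $s$, then
$$ks\log G\ge\sum_{\ell=0}^{L-1}(ks-\ell)\log N-\frac{s(s+1)}2\sum_{t=1}^{m-1}\log P_t-O_{k,s}(1).$$
\end{lemma}

\begin{proof}
If $|u|<L$, then $g(a^{(m)},u)$ divides $i-u_1-\dots-u_{k-1}$, which lies in $[1,I]$. So the index $t=m$ contributes $O_{k,s}(1)$ to \eqref{cover-eq}. For the other indices, consider
$$F:=\prod_{r=1}^k\prod_{v=0}^{s-1}(X_r-v)^{s-v}.$$
For $u\in\Z_{\ge0}^k$ we have $\ord_uF=\sum_r\max(s-u_r,0)\ge ks-|u|$. Also, $0<F(a^{(t)})\le P_t^{s(s+1)/2}$ for $t<m$. By Lemma \ref{coprime},
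$$\sum_{|u|<L}(ks-|u|)\log g(a^{(t)},u)\le\frac{s(s+1)}2\log P_t+O_{k,s}(1).$$
The claim follows on multiplying \eqref{cover-eq} by $ks-\ell$ and summing over $0\le \ell<L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-k}]
For (i) we have $m=k$, and $i\ge k(k-1)$ by \eqref{corner}. We apply Lemma \ref{large-part} with $s=k-1$ and $L=ks$. Since $P_t\le N^k$, this gives
\begin{equation}\label{half}
L\log G\ge\left(\frac{L(L+1)}2-\frac{L^2}2\right)\log N-O_k(1),
\end{equation}
and hence $G\gg_kN^{1/2}$.

For (ii) we have $m-1=\lfloor k/2\rfloor$ and $i\ge k-1$. We apply the lemma with $s=1$ and $L=k-1$, obtaining
$$k\log G\ge\left(\frac{k(k+1)}2-1-k\left\lfloor\frac k2\right\rfloor\right)\log N-O_k(1).$$
The coefficient of $\log N$ is $k-1$ for odd $k$ and $k/2-1$ for even $k$. It is at least $k/4$ for all $k\ge3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
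Here $m=k=3$, and the hypothesis gives $i\ge3$ in \eqref{corner}.

If $a^{(1)}$ or $a^{(2)}$ has a part equal to $1$, then $P_1P_2\le N^5$. Lemma \ref{large-part} with $s=1$ and $L=3$ then gives $G\gg N^{1/3}$. If all their parts are at least $2$ and $i\ge6$, then the lemma applies with $s=2$ and $L=6$, and gives $G\gg N^{1/2}$ as in \eqref{half}.

We are left with $3\le i\le5$. This range is covered by Bergman \cite{bergman}, and we include his argument in the form needed here. Suppose that $G=1$, and write $a^{(3)}=(\alpha,\beta,N-i)$. For $\ell=0,1,2$, let $h_\ell$ be the largest divisor of $N-\ell$ coprime to
$$\ch(a^{(3)})=\frac{N(N-1)\cdots(N-i+1)}{\alpha!\,\beta!}.$$
Then $h_0h_1h_2$ divides $\alpha!\,\beta!$. Moreover $h_0$ divides $\gcd(\alpha,\beta)$, because $\kappa(a^{(3)},q)=0$ for each prime power $q\mid h_0$. Thus
$$h:=h_0^3h_1^2h_2\quad\text{divides}\quad\gcd(\alpha,\beta)(\alpha!\,\beta!)^2\in\{4,32,36,144,576\}.$$

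Put $Q:=N^3(N-1)^2(N-2)$, and let $p$ be a prime dividing $\ch(a^{(3)})$. Since $G=1$, we have $p\nmid\ch(a^{(t)})$ for some $t\in\{1,2\}$. If a power $q$ of $p$ divides $N-\ell$, where $0\le\ell\le2$, then the least non-negative residues of the parts of $a^{(t)}$ modulo $q$ add up to at most $\ell$. So $q$ divides at least $3-\ell$ of these parts. Only $q=2$ can divide two of $N,N-1,N-2$. Summing over $q$, we obtain $v_p(Q)\le v_p(P_t)$ for odd $p$, and $v_2(Q)\le v_2(P_t)+1$ if $p=2$.

If $\ch(a^{(3)})$ is odd, it follows that $Q\mid hP_1P_2$, with $h\le576$. If it is even, then $Q\mid2hP_1P_2$, where $h$ is odd and so at most $9$. In both cases
$$N^3(N-1)^2(N-2)\le576\,P_1P_2\le\frac{576}{729}N^6,$$
which is false for large $N$.
\end{proof}

\end{document}
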